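\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{hyperref}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Lim}{\mathrm{Lim}}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}

\title{A short proof of Le Roux's theorem\\ on planar actions of the Klein bottle group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Le Roux proved that if two fixed point free, orientation preserving homeomorphisms of the plane satisfy $aba^{-1}=b^{-1}$, then $a$ is conjugate to a translation. We give a short proof that uses neither prime ends nor local dynamics. If $a$ were not a translation, Franks's lemma would produce two rays in an invariant open disk, and a winding number attached to these rays would form a non-constant arithmetic progression with values in $\{-1,0,1\}$.
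\end{abstract}

\section{Introduction}

Which groups act freely on the plane by orientation preserving homeomorphisms, and what do their actions look like? For $\bbZ$ this is the subject of Brouwer theory. The generator is a \emph{Brouwer homeomorphism}, that is, an orientation preserving homeomorphism of the plane with no fixed point. All its orbits go to infinity, but it need not be conjugate to a translation.

In~\cite{LeR11}, Le Roux found that the Klein bottle group
$$BS(1,-1)=\langle a,b \mid aba^{-1}=b^{-1}\rangle$$
is much more rigid: in every free action, $a$ is conjugate to a translation. Such actions do exist. To get one, lift the quarter turn and the linear map $(x,y)\mapsto(2x,y/2)$ to the universal cover of $\bbR^2\setminus\{0\}$, choosing for the second map the lift that preserves each line lying over a half-axis.

The proof in~\cite{LeR11}, which is the only one we know of, starts from the limit sets of $a$. It then takes two successive prime-end compactifications, each followed by a collapse of boundary arcs and an application of Birkhoff's lemma on isolated fixed points. It also relies on a study of the actions of $BS(1,-1)$ on the circle, and on a delicate proposition about continua that meet a limit set.

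We keep the starting point and replace all the rest by one computation of angles. The only tools are Franks's lemma, the Schoenflies theorem, and the characterization of translations by proper discontinuity.

\paragraph{Credits}
The study of limit sets goes back to Homma and Terasaka~\cite{HT53}. The facts in Lemma~\ref{lem.limit} are essentially in~\cite[Section~5]{LeR05} and~\cite{LeR11}; we prove them again, since this takes a few lines. Two ideas come from~\cite{LeR11}. The first is to let the group act on a complementary component of a limit set of $a$. The second is that the relation $aba^{-1}=b^{-1}$ forces an odd number of half-turns of the vector $bz-z$; it is used there when $a$ is already known to be a translation. Counting half-turns after straightening some curves is the principle of the indices defined in~\cite{LeR04,LeR17}. The contribution of this note is the pair of rays of Proposition~\ref{prop.rays}, the formula of Lemma~\ref{lem.formula}, and the way they are combined.

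\section{Results}

\begin{theo}[Le Roux~\cite{LeR11}]\label{theo}
Let $a$ and $b$ be Brouwer homeomorphisms such that $aba^{-1}=b^{-1}$. Then some orientation preserving homeomorphism of the plane conjugates $a$ to a translation.
\end{theo}

The proof is in Section~\ref{sec.proof}. Le Roux complements the theorem by observing that \emph{$b$ is never conjugate to a translation}. For completeness we recall his argument, slightly shortened. If $b$ is a translation, then $a$ induces an orientation preserving homeomorphism of the open annulus $\bbR^2/b$. This map reverses the generator of the fundamental group, so it exchanges the two ends. Its extension to the sphere has a fixed point by the Lefschetz formula, and this point lies in the annulus. Hence some $b^ka$ has a fixed point. This is impossible, because $(b^ka)^2=a^2$ and a Brouwer homeomorphism has no periodic point.

For the consequences of Theorem~\ref{theo}, such as the existence of torsion free groups with no free planar action, we refer to~\cite[Section~2]{LeR11}.

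\section{Preliminaries for the proof of Theorem~\ref{theo}}

We write $hE$ for $h(E)$, and say that $E$ is \emph{$h$-free} if $hE\cap E=\emptyset$. A \emph{continuum} is a non-empty compact connected set. A \emph{ray} is a properly embedded copy of $[0,+\infty)$, and a \emph{line} is a properly embedded, oriented copy of $\bbR$.

\subsection{Three classical facts}

\begin{itemize}
\item[(F)] \emph{Let $h$ be a Brouwer homeomorphism and let $U,V$ be $h$-free connected open sets. Then $\{n : h^nU\cap V\neq\emptyset\}$ is an interval of $\bbZ$.}

This is Franks's lemma~\cite{Fra88}, in the form given in~\cite[Lemma~7]{LeR99} and~\cite[Lemma~1.1]{Gui09}. Taking $U=V$, we see that a free open disk meets none of its iterates. So $h$ has no periodic point, and every orbit tends to infinity.

\item[(T)] \emph{If $h$ is a Brouwer homeomorphism and every compact set meets only finitely many of its iterates, then $h$ is conjugate to a translation.}

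This is the criterion of Ker\'ekj\'art\'o and Sperner (see~\cite{Spe34}): the quotient $\bbR^2/h$ is an orientable surface with fundamental group $\bbZ$, hence an open annulus. Since a translation commutes with a reflection, the conjugacy may be chosen to preserve the orientation.

\item[(S)] \emph{Given finitely many rays with compact pairwise intersections, there is an orientation preserving change of coordinates after which, outside some closed disk centred at $0$, they are disjoint radial half-lines.}

This is the Schoenflies theorem for finite graphs~\cite[Chapter~10]{Moi77}, applied in the sphere to the star formed by $\infty$ and the tails of the rays.
\end{itemize}

\subsection{Square roots of $a^2$}\label{ss.algebra}

Let $a,b$ be as in Theorem~\ref{theo}, let $G$ be the group they generate, and put $c=ba$. The relation reads $bab=a$, so
$$cb=a,\qquad c^2=(ab)^2=a^2,\qquad G=\langle a,c\rangle .$$
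Since $a$ has no periodic point, $c$ and $ab$ are Brouwer homeomorphisms.

Call a set $E$ \emph{small} if it is free for each of $a$, $b$, $ab$ and $c$. This amounts to saying that $E$, $bE$, $aE$ and $baE$ are pairwise disjoint. Every point is the centre of a small disk. Conjugation by $a$ inverts $b$ and exchanges $ab$ with $c$, so $aE$ is small whenever $E$ is.

\subsection{Limit sets of free continua}

Let $h$ be a Brouwer homeomorphism and $K$ an $h$-free continuum. Denote by $\Lim_hK$ the set of points all of whose neighbourhoods meet $h^nK$ for infinitely many $n>0$. It is closed and $h$-invariant. A compact set disjoint from $\Lim_hK$ is disjoint from $h^nK$ for all large $n$.

\begin{lemm}\label{lem.limit}\leavevmode
\begin{enumerate}
\item An $h$-free continuum $K'$ that meets both $K$ and $\Lim_hK$ meets $h^nK$ for every $n\geq0$. In particular, $K$ is disjoint from $\Lim_hK$.
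\item We have $\Lim_hK=\Lim_{h^2}K$.
\item A Jordan curve disjoint from $\Lim_hK$ surrounds no point of $\Lim_hK$.
\end{enumerate}
\end{lemm}

\begin{proof}
1. Suppose that $h^nK\cap K'=\emptyset$ for some $n>0$. Choose $h$-free connected open neighbourhoods $U$ of $K$ and $V$ of $K'$ with $h^nU\cap V=\emptyset$. Then $V$ meets $U$, and it meets $h^jU$ for some $j>n$. This contradicts~(F). For the last assertion, take $K'=K$ and $n=1$.

2. An $h$-free closed disk centred at a point of $\Lim_hK$ meets some $h^iK$. By the first item, applied to $h^iK$, it meets $h^nK$ for all $n\geq i$, and so for infinitely many even $n$. The other inclusion is clear.

3. For large $n$, the connected set $h^nK$ misses the curve. It also has a point outside the curve, since orbits tend to infinity. So it lies entirely outside.
\end{proof}

\subsection{An index for pairs of rays}\label{ss.index}

Let $a,b$ be as in Theorem~\ref{theo}. For a line $L$ and a point $z\notin L$, put $\sigma(z,L)=1$ if $z$ is on the left of $L$, and $\sigma(z,L)=-1$ if it is on the right.

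Let $A,B$ be $b$-free rays whose intersection is compact and non-empty. Come from infinity along $A$ until the first point $u$ of $B$, then go to infinity along $B$. This defines a line $L=L(A,B)$. Since $u$ belongs to both rays, the points $b^{\pm1}u$ belong to neither. So we may set
$$\tau(A,B)=\tfrac12\left(\sigma(bu,L)+\sigma(b^{-1}u,L)\right)\ \in\{-1,0,1\}.$$
This number is unaffected by orientation preserving changes of coordinates. The map $a$ sends $b^{\pm1}u$ to $b^{\mp1}au$, and therefore
\begin{equation}\label{eq.invariance}
\tau(aA,aB)=\tau(A,B).
\end{equation}

In suitable coordinates, $\tau$ counts half-turns. Call a ray \emph{western} if its tail is a horizontal half-line along which the abscissa tends to $-\infty$, and \emph{eastern} if the same holds with $+\infty$. The ordinate of this half-line is the \emph{height} of the ray. As $b$ has no fixed point, the vector $bz-z$ has a continuous argument $\theta:\bbR^2\to\bbR$, which we fix. Suppose that $R$ and $bR$ are disjoint rays, both western or both eastern. Their heights differ, so there is an integer $m(R)$ such that
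$$m(R)\,\pi<\theta(z)<(m(R)+1)\,\pi\quad\text{for all $z$ far enough along $R$.}$$
This integer is even if and only if $bR$ is higher than $R$.

\begin{lemm}\label{lem.formula}
Let $A,B$ be $b$-free rays whose intersection is compact and non-empty. Assume that $A,bA,aA,baA$ are western and that $B,bB,aB,baB$ are eastern. Then
\begin{enumerate}
\item $m(aA)-m(A)$ is odd;
\item $\tau(A,B)=m(B)-m(A)$.
\end{enumerate}
The second item only requires the assumptions on $A,bA,B,bB$.
\end{lemm}

\begin{proof}
Let $L=L(A,B)$. The lines $L$, $bL$ and $aL$ run from west to east, so the left side of each is the upper one.

1. The map $c$ preserves the orientation, and it sends $A$ to $baA$ and $bL$ to $aL$. So the tail of $A$ is below $bL$ if and only if the tail of $baA$ is below $aL$. The first condition says that $m(A)$ is even, and the second that $m(aA)$ is odd.

2. Parametrize $L$ so that $L(0)=u$. If $s,t\leq0$, then $L(s)\in A$ and $bL(t)\in bA$. If $s,t\geq0$, then $L(s)\in B$ and $bL(t)\in bB$. Thus the vector $bL(t)-L(s)$ does not vanish on the contractible set $\{(s,t): st\geq0\}$. On this set it has a continuous argument $\Theta(s,t)$ such that $\Theta(t,t)=\theta(L(t))$.

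Choose $T>0$ such that the vector is never horizontal for $s,t\geq T$. On this quadrant, $\Theta$ takes its values in the interval $I$ with endpoints $m(B)\pi$ and $(m(B)+1)\pi$. As $t\to+\infty$, the direction of the vector tends to the east, uniformly for $s\in[0,T]$. Hence the limit $\Theta(s,+\infty)$ is an even multiple of $\pi$ which does not depend on $s\in[0,T]$. Taking $s=T$, we see that it is an endpoint of $I$. In the same way $\Theta(+\infty,0)$ is an odd multiple of $\pi$, and it is the other endpoint of $I$. This gives the first of the equalities
\begin{align*}
\Theta(0,+\infty)+\Theta(+\infty,0)&=(2m(B)+1)\,\pi,\\
\Theta(0,-\infty)+\Theta(-\infty,0)&=(2m(A)+1)\,\pi,
\end{align*}
and the second is obtained likewise in the negative quadrant.

For a line $M$ with a western and an eastern tail, oriented from west to east, and a point $z\notin M$, let $w(z,M)$ be the increment of the argument of $M(t)-z$ along $M$. Subtracting the two equalities, we get
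$$2\pi\,(m(B)-m(A))=w(u,bL)+w(bu,L).$$
Now $w(z,M)$ is an odd multiple of $\pi$ and is continuous in $z$, so it is constant on each side of $M$. It equals $\pi$ when $z$ is very high and $-\pi$ when $z$ is very low. Thus $w(z,M)=\pi\,\sigma(z,M)$. Since $\sigma(u,bL)=\sigma(b^{-1}u,L)$, the formula follows.
\end{proof}

\section{Proof of Theorem~\ref{theo}}\label{sec.proof}

Here is the picture to keep in mind. The basic example of a Brouwer homeomorphism that is not a translation is the Reeb map. Inside its Reeb component it looks like $a(x,y)=(2x,y/2)$ on the open quadrant $\{x,y>0\}$. The segments $A=(0,1]\times\{1\}$ and $B=\{1\}\times(0,1]$ are rays of the quadrant, and $a^nA$ meets $B$ for every $n\geq0$. We first show that rays like these exist in general. Lemma~\ref{lem.formula} will then force the bounded sequence $\tau(a^nA,B)$ to be a non-constant arithmetic progression.

From now on, $a$ and $b$ are as in the theorem, and we assume for a contradiction that $a$ is not conjugate to a translation.

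\begin{prop}\label{prop.rays}
There are a $G$-invariant open set $O$ homeomorphic to the plane, and two small rays $A,B$ of $O$, with the following properties.
\begin{enumerate}
\item For all $g,g'\in G$, the set $gA\cap g'B$ is compact.
\item For all $n\geq0$, both $a^nA$ and $c^nA$ meet $B$.
\item If $Z$ is the union of a compact subset of $O$ and finitely many rays $gA$ with $g\in G$, then $a^nA\cap Z=\emptyset$ for all large $n$.
\end{enumerate}
\end{prop}

\begin{proof}
By (T), some compact set meets infinitely many of its positive iterates under $a$. Cover it by finitely many small closed disks. Two of them, say $D$ and $D'$, satisfy $a^nD\cap D'\neq\emptyset$ for infinitely many $n>0$. After replacing $D$ by one of its iterates, we may assume that $D\cap D'$ contains a point $o$.

Since $a^2=c^2$, Lemma~\ref{lem.limit} allows us to put
$$\Lambda=\Lim_aD=\Lim_cD .$$
This closed set is invariant under $a$ and $c$, hence under $G$. It meets $D'$ and misses $D$. Let $\beta$ be an arc in $D'$ that starts at $o$ and meets $\Lambda$ exactly at its other endpoint $y$. By the first item of the lemma, $\beta$ meets $a^nD$ for every $n\geq0$.

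Now repeat the construction backwards in time. The closed set
$$\Lambda'=\Lim_{a^{-1}}\beta=\Lim_{c^{-1}}\beta$$
is $G$-invariant, meets $D$ and misses $\beta$. Let $\alpha$ be an arc in $D$ that starts at $o$ and meets $\Lambda'$ exactly at its other endpoint $x$. By the first item again, $\alpha$ meets $a^{-n}\beta$ and $c^{-n}\beta$ for every $n\geq0$.

Put $A=\alpha\setminus\{x\}$ and $B=\beta\setminus\{y\}$. These sets are small. Let $O$ be the component of $\bbR^2\setminus(\Lambda\cup\Lambda')$ that contains $o$. It contains $A$ and $B$, and they are rays of $O$ because $x,y\notin O$. By the third item of the lemma, $O$ is simply connected, so it is homeomorphic to the plane.

For $g,g'\in G$, the arc $g\alpha$ misses $\Lambda$ and the arc $g'\beta$ misses $\Lambda'$. Their intersection therefore contains neither $g'y$ nor $gx$, so $gA\cap g'B=g\alpha\cap g'\beta$. This gives properties 1 and~2. In particular $aO$ and $cO$ meet $O$. As $G$ permutes the components of $\bbR^2\setminus(\Lambda\cup\Lambda')$, it follows that $O$ is $G$-invariant. Finally, a set $Z$ as in property~3 lies in a compact subset of $\bbR^2\setminus\Lambda$, so it misses $a^nD\supset a^nA$ for all large $n$.
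\end{proof}

The restrictions of $a$ and $b$ to $O$ again satisfy the hypotheses of the theorem, and we apply Section~\ref{ss.index} in the plane $O$. By properties 1 and~2, we may define
$$A_n=a^nA,\qquad \tau_n=\tau(A_n,B)\in\{-1,0,1\}\qquad(n\geq0).$$
Fix $n\geq1$, and consider the two families of rays
$$\cA=\{A_n,\ bA_n,\ aA_n,\ baA_n\},\qquad \cB=\{B,\ bB,\ aB,\ baB\}.$$

\begin{lemm}\label{lem.chart}
There is an orientation preserving homeomorphism from $O$ onto $\bbR^2$ that makes the rays of $\cA$ western and the rays of $\cB$ eastern.
\end{lemm}

\begin{proof}
Since $A_n$ and $B$ are small, the rays of each family are pairwise disjoint. Rays from different families have compact intersection. By (S), we may identify $O$ with $\bbR^2$ so that the eight rays are disjoint radial half-lines outside a closed disk $\Delta$. Let $Z$ be the union of $\Delta$ and the rays of $\cA$. Its complement consists of four open sectors.

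We claim that the four half-lines of $\cB$ lie in the same sector. By property~3, for large $N$ the set $E=a^{2N}A=c^{2N}A$ misses $Z\cup b^{-1}Z$. So each of the connected sets $E$ and $bE$ lies in a single sector. By property~2, $E$ meets $B$, $aB$ and $cB=baB$. Consequently $bE$ meets $bB$ and $baB$, and the claim follows.

A reparametrization of the polar angle now puts the half-lines of $\cA$ in the half-plane $\{X<0\}$ and those of $\cB$ in $\{X>0\}$. Then the map $(X,Y)\mapsto(X,Y/\max(1,|X|))$ makes their tails horizontal.
\end{proof}

In these coordinates, apply the second item of Lemma~\ref{lem.formula} to the four pairs formed by one of $A_n,A_{n+1}$ and one of $B,aB$. Together with~\eqref{eq.invariance}, it gives
\begin{align*}
\tau_{n+1}&=m(B)-m(A_{n+1}), & \tau_n&=m(aB)-m(A_{n+1}),\\
\tau_{n}&=m(B)-m(A_{n}), & \tau_{n-1}&=m(aB)-m(A_{n}).
\end{align*}
Therefore
$$\tau_{n+1}-\tau_n=m(A_n)-m(A_{n+1})=\tau_n-\tau_{n-1},$$
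and this number is odd by the first item of the same lemma. The coordinates depend on $n$, but the numbers $\tau_k$ do not depend on the coordinates. So $(\tau_n)_{n\geq0}$ is an arithmetic progression with odd difference, and $|\tau_3-\tau_0|\geq3$. This is impossible for a sequence with values in $\{-1,0,1\}$, and Theorem~\ref{theo} is proved.\qed

\end{document}
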